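\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}

\title[Height process with interaction]{Height process for branching processes with interaction and general branching mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct the height process of a continuous state branching process with interaction, for every branching mechanism of infinite variation. No Brownian part, moment or extinction condition is required, and the population may explode. The interaction may be any absolutely continuous function which vanishes at $0$ and whose derivative is bounded above. The height process solves an equation with a local time drift and a reflection at a level $a$. We show that the solution is unique in law, is a function of the noise which drives the population, is consistent in $a$, and satisfies a Ray-Knight theorem.
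\end{abstract}

\maketitle

\section{Introduction}

The law of a continuous state branching process (CB) is given by its branching mechanism
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda z}-1+\lambda z\ind_{\{z\leq 1\}}\big)\,\pi(dz),
\]
where $\alpha\in\R$, $\beta\geq0$ and $\int(1\wedge z^2)\,\pi(dz)<\infty$. Let $\xi$ be a Lévy process with $\E[e^{-\lambda\xi_s}]=e^{s\psi(\lambda)}$. Our only assumption on $\psi$ is that $\xi$ has infinite variation:
\begin{equation}\label{eq:IV}
\beta>0\quad\text{or}\quad\int_{(0,1]}z\,\pi(dz)=\infty .
\end{equation}
(Without it, the generations which one reads on the path of $\xi$ are discrete.) We say that Grey's condition holds if $\int^\infty d\lambda/\psi(\lambda)<\infty$.

Interaction between individuals is modelled by a non-linear drift $f$. Let $W$ be a Gaussian white noise on $(0,\infty)^2$. Let $M$ be an independent Poisson measure with intensity $dt\,du\,\pi(dz)$, and $\tilde M$ its compensated measure. We call \emph{noise} the object
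\[
\Lambda(dt,du)=-\alpha\,dt\,du+\sqrt{2\beta}\,W(dt,du)+\int_{z\leq1}z\,\tilde M(dt,du,dz)+\int_{z>1}z\,M(dt,du,dz).
\]
Following Dawson and Li \cite{DL}, the CB with interaction $Z=Z(y)$ started at $y$ is the solution of
\begin{equation}\label{eq:Z}
Z_t=y+\int_0^t\int_0^{Z_{r-}}\Lambda(dr,du)+\int_0^tf(Z_r)\,dr,
\end{equation}
with $Z=\infty$ from the explosion time on. We assume:
\begin{itemize}
\item[(F)] $f$ is continuous, $f(0)=0$, and $u\mapsto f(u)-\kappa u$ is non-increasing for some $\kappa\in\R$. If Grey's condition fails, $f$ is also absolutely continuous.
\end{itemize}

For $f=0$ and $\psi'(0+)\geq0$, the genealogy of $Z$ is coded by the height process of Le Gall and Le Jan \cite{LGLJ}. This is a functional of $\xi$ whose local times form a CB; see Duquesne and Le Gall \cite{DLG} for this Ray-Knight theorem. A super-critical height process escapes along the first infinite lineage. Delmas \cite{D} solved this problem for quadratic $\psi$: he reflected the height process at a level $a$, proved consistency in $a$, and obtained a Ray-Knight theorem for the projective limit. Super-critical genealogies for more general $\psi$, still without interaction, are built in \cite{DW,AD,LUB}.

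With interaction, the height process gets a drift which depends on its local time. For $\pi=0$ this is studied in \cite{NRW,LePW,BP}. The two closest results with jumps are the following.
\begin{itemize}
\item Li, Pardoux and Wakolbinger \cite{LPW} solve the equation for the height process and prove the Ray-Knight theorem when $\beta>0$, $\int_1^\infty z\,\pi(dz)<\infty$, and $f$ is $C^1$ with $f'$ bounded above. They use Girsanov's theorem, which cannot change the drift when $\beta=0$.
\item Berestycki, Fittipaldi and Fontbona \cite{BFF} allow $\beta=0$ and obtain the Ray-Knight theorem by an interactive pruning of a Lévy forest. They need $\psi$ critical or sub-critical, Grey's condition, and $f$ non-increasing and concave with a locally Lipschitz derivative.
\end{itemize}

We treat all $\psi$ and $f$ satisfying \eqref{eq:IV} and (F). We define the height process $H$ of a path $X$ by an explicit formula, and write $L^t_s$ for its local time at level $t$ and time $s$. We then consider, until $X$ hits $-x$, the equation
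\[
H_s\leq a,\qquad X_s=\xi_s+\int_0^af(L^t_s)\,dt-L^{a-}_s .
\]
It has a solution (Proposition \ref{prop:exist}). The solution is unique in law, is a measurable function of a noise $\Lambda$, and its local times at the hitting time of $-y$ solve \eqref{eq:Z} (Theorem \ref{th:RK}). The solutions for different values of $a$ form a projective family (Proposition \ref{prop:proj}). Under Grey's condition one may also take $a=\infty$. Cases covered by neither \cite{LPW} nor \cite{BFF} include:
\begin{itemize}
\item the stable mechanism $\lambda^\gamma$, $1<\gamma<2$, with $f(u)=u-u^2$ or with the Allee effect $f(u)=-u+3u^2-u^3$;
\item Neveu's mechanism $\lambda\log\lambda$, and explosive mechanisms satisfying \eqref{eq:IV}, with any of these interactions;
\item $f(u)=-\sqrt u$, already for quadratic $\psi$.
\end{itemize}
We do not prove pathwise uniqueness with respect to $\xi$.

The proof has two main steps. First, a Lévy process with an adapted downward drift can be completed into a Lévy process by grafting independent excursions. This reverses the pruning of \cite{AS,D,ADV}, and it provides a height process for an arbitrary such drift. Second, the height process defines a noise $\Lambda$, as in Aïdékon, Hu and Shi \cite{AHS} for perturbed Brownian motions and in Li, Li and Zhang \cite{LLZ} for Lévy forests. For a weak solution we do not know that the local times below a level are independent of the noise above it, so uniqueness for \eqref{eq:Z} cannot be applied to them. We show instead that the unexplored noise keeps the solutions of \eqref{eq:Z} to the right of the current ancestral line. The explored region plays here the role of a local set in the sense of \cite{SS}. Time is then recovered as an area, as for the true self-repelling motion \cite{TW}.

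Section \ref{sec:H} deals with the height process of a Lévy process with adapted drift. In Section \ref{sec:E} we state the equation and solve it. Section \ref{sec:RK} contains the Ray-Knight theorem and uniqueness, and Section \ref{sec:P} the consistency in $a$.

\section{Height process for a Lévy process with adapted drift}\label{sec:H}

\subsection{Definition}

We measure sets through their neighbourhoods, in the spirit of \cite{K}. Let
\[
c(\varepsilon)=\beta+\int_{(0,1]}\pi(dz)\int_0^z(v\wedge\varepsilon)\,dv .
\]
By \eqref{eq:IV}, $c(\varepsilon)/\varepsilon\to\infty$ as $\varepsilon\to0$. We fix $\varepsilon_k\downarrow0$ with $\sum_k\varepsilon_k/c(\varepsilon_k)<\infty$. For a compact set $R\subset\R$ we put $|R|_k=\Leb(R+[0,\varepsilon_k])/c(\varepsilon_k)$.

Let $X$ be a càdlàg path without negative jumps, with $X_{0-}=X_0=0$. We write $I^r_s=\inf_{[r,s]}X$, $I_s=I^0_s$ and $T_y=\inf\{s;\ X_s\leq-y\}$. Let $R_s$ be the closure of $\{I^r_s;\ r\leq s\}$, and set
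\[
h_s(y)=\liminf_{k\to\infty}|R_s\cap(-\infty,y]|_k,\qquad H_s=\sup_{y<X_{s-}}h_s(y).
\]
We call $H$ the height process of $X$. The exploration measure $\rho_s$ is the image under $h_s$ of Lebesgue measure on $(I_s,X_s)$. The local times are
\[
L^t_s=\liminf_{n\to\infty}n\int_0^s\ind_{\{t<H_r\leq t+1/n\}}dr,\qquad
L^{t-}_s=\liminf_{n\to\infty}n\int_0^s\ind_{\{t-1/n<H_r\leq t\}}dr,
\]
and $\ell_s$ is the value of $L^{t-}_s$ at $t=H_s$ (zero if $H_s=\infty$). Both $H_s$ and $\ell_s$ depend only on the path on $[0,s)$, so they are predictable when $X$ is adapted. The definition of $R_s$ gives
\begin{equation}\label{eq:snake}
h_s(y)=h_r(y)\qquad\text{for } r\leq s,\ y<I^r_s .
\end{equation}

Suppose that every $h_s$ is finite and continuous on $(-\infty,X_s)$, as will always be the case below. Then $H_s=\sup_{y<X_s}h_s(y)$ is the top of the support of $\rho_s$. Thus $Q^t_s=\rho_s((t,\infty))$ is positive if and only if $H_s>t$. By \eqref{eq:snake}, $\rho$ is càdlàg in total variation and $\Delta Q^t_s=\Delta X_s\ind_{\{H_s>t\}}$. Moreover, if $Q^t_r>0$ and $s\geq r$, then
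\begin{equation}\label{eq:exc}
\begin{aligned}
Q^t_s&=Q^t_r+X_s-X_r>0&&\text{if } I^r_s>X_r-Q^t_r,\\
Q^t_s&=0&&\text{if } X_s=I^r_s=X_r-Q^t_r .
\end{aligned}
\end{equation}
When $X$ is a semimartingale, it follows that
\[
V^t_s=Q^t_s-\int_0^s\ind_{\{H_r>t\}}\,dX_r
\]
is continuous in $s$, and constant on each interval where $Q^t>0$.

Now let $\xi$ be a Lévy process with exponent $\psi$ in a filtration $(\cf_s)$ satisfying the usual conditions. We say that $X$ is \emph{admissible} if $X_s=\xi_s+\kappa s-\Gamma_s$, where $\kappa\in\R$ and $\Gamma$ is adapted, continuous and non-decreasing, with $\Gamma_0=0$. Changing $\alpha$ if necessary, we take $\kappa=0$.

\begin{prop}\label{prop:H}
Let $X$ be admissible. The following holds almost surely.
\begin{enumerate}
\item[(i)] Every $h_s$ is finite and continuous on $(-\infty,X_s)$, and $\rho_s(dt)\geq\beta\ind_{[0,H_s]}(t)\,dt$. Under Grey's condition $H$ is continuous. For each fixed $t$, a.s. $\rho_s(\{t\})=0$ for all $s$.
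\item[(ii)] For a.e. $t$, the processes $L^t$ and $L^{t-}$ are equal and continuous. We have $\esssup_tL^t_s<\infty$ for all $s$, and for all measurable $F\geq0$,
\[
\int_0^\infty F(s,H_s)\,ds=\int_0^\infty dt\int_0^\infty F(s,t)\,dL^t_s .
\]
\item[(iii)] For each $C^1$ function $\chi$ with compact support in $[0,\infty)$, a.s.
\begin{equation}\label{eq:ito}
\langle\rho_s,\chi\rangle+\chi(0)I_s=\int_0^s\chi(H_r)\,dX_r+\int_0^s\chi'(H_r)\,dr,\qquad s\geq0 .
\end{equation}
\end{enumerate}
\end{prop}

The proof occupies the next two subsections.

\subsection{The critical and sub-critical Lévy case}

Assume that $\psi'(0+)\geq0$ and $X=\xi$. We use the following results of \cite[Chapter 1]{DLG}.
\begin{enumerate}
\item[(a)] For fixed $s$, the set $X_s-R_s$ is the closed range of the ladder height process of the reversed path, up to a local time which is by definition the height at time $s$. The ladder height process is a possibly killed subordinator with drift $\beta$ and Lévy measure $\pi([v,\infty))\,dv$. The exploration process is càdlàg, and its atoms lie at heights of jump times of $X$. The top of its support is a version of the height process, which is continuous under Grey's condition.
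\item[(b)] The height process has occupation densities which are continuous in time. On the time scale $\int\ind_{\{H>t\}}ds$, the process $Q^t$ is distributed as $X-I$. The density at level $t$ is its local time at $0$, normalized as $-I$ is for $X-I$.
\item[(c)] At time $T_x$, these densities form a CB with mechanism $\psi$ started at $x$. In particular they are essentially bounded.
\end{enumerate}

The closed range of the subordinator in (a) on $[0,v]$, thickened by $[0,\varepsilon]$, has measure $\varepsilon+\beta v+\sum(\Delta\wedge\varepsilon)$, the sum being over its jumps $\Delta$. Per unit of $v$, this has mean $c(\varepsilon)+O(\varepsilon)$ and variance $O(\varepsilon c(\varepsilon))$. By Doob's inequality and the Borel-Cantelli lemma, a.s. $|\cdot|_k$ of the range on $[v,v']$ converges to $v'-v$ for all $v<v'$. So, at each fixed time, $H_s$ and $\rho_s$ are those of \cite{DLG}, $h_s$ is continuous, and $|R_s|_k\to H_s$.

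Using \eqref{eq:snake} at rational times, we see that for every $s$ the liminf defining $h_s$ is a limit and is continuous on $(-\infty,X_s)$. By right continuity, $\rho$ and $H$ agree with those of \cite{DLG} at all times. If $\beta>0$, then $h_s(y)=\Leb(R_s\cap(-\infty,y])/\beta$ is $1/\beta$-Lipschitz, which gives the lower bound on $\rho_s$. The predictable set $\{H=t\}$ is Lebesgue-null, so it a.s. contains no jump time, and $\rho_s(\{t\})=0$. This proves (i), and (ii) follows from (b) and (c).

Tanaka formulae for $H$ are given in \cite{LPW,LLZ}; we include a short proof of (iii). Fix $t$ and $\eta>0$. Let $\sigma_j$ be the successive times at which $Q^t$ reaches $[\eta,\infty)$ and $\sigma'_j$ the following returns to $0$, and put $O_\eta=\bigcup_j(\sigma_j,\sigma'_j]$. By \eqref{eq:exc},
\[
\Big|Q^t_s-\int_0^s\ind_{O_\eta}\,dX-\sum_{\sigma_j\leq s}Q^t_{\sigma_j}\Big|\leq\eta .
\]
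As $\eta\to0$, $\ind_{O_\eta}\to\ind_{\{H>t\}}$ a.e., so $V^t$ is non-decreasing. By Skorokhod's lemma, $Q^t$ is the process $\int\ind_{\{H>t\}}dX$ reflected at its infimum, and this infimum is $-V^t$. On the time scale of (b) the integral is a copy of $\xi$. Hence $V^t$ is the occupation density at level $t$. Integrating against $\chi'(t)\,dt$ gives \eqref{eq:ito}.

\subsection{Grafting}

We keep $\psi'(0+)\geq0$, and let $X=\xi-\Gamma$ be admissible. Let $Y$ be a copy of $\xi$ independent of $\cf_\infty$, with filtration $(\cg_v)$. Its passage times $\tau_w=\inf\{v;\ Y_v<-w\}$ form a subordinator, which has no drift by \eqref{eq:IV}. We set
\[
C_s=s+\tau_{\Gamma_s},\qquad\gamma_r=\inf\{s;\ C_s>r\},\qquad\gamma'_r=r-\gamma_r,\qquad\bar X_r=\xi_{\gamma_r}+Y_{\gamma'_r}.
\]
Functionals of $\bar X$ carry a bar, and those of $Y$ a superscript $Y$.

\begin{lem}\label{lem:graft}
The process $\bar X$ is a Lévy process with exponent $\psi$. For all $s$,
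\[
(X_s,I_s,R_s,\rho_s,H_s)=(\bar X,\bar I,\bar R,\bar\rho,\bar H)_{C_s},
\]
and $\bar H_r=H_s+H^Y_{\gamma'_r}$ for $r\in[C_{s-},C_s]$.
\end{lem}

\begin{proof}
The event $\{\gamma_r\leq s,\gamma'_r\leq v\}$ is empty if $s+v<r$. Otherwise it equals $\{C_s\geq r,\ C_{(r-v)-}\leq r\}$. So $(\gamma_r,\gamma'_r)$ is a bounded stopping point for the right continuous version of the two-parameter filtration $\cf_s\vee\cg_v$, and it increases with $r$. Write $\E[e^{i\lambda\xi_s}]=e^{-s\Psi(\lambda)}$. Then $\exp(i\lambda(\xi_s+Y_v)+(s+v)\Psi(\lambda))$ is a two-parameter martingale. By optional sampling \cite[Section 2.8]{EK}, $\exp(i\lambda\bar X_r+r\Psi(\lambda))$ is a martingale. This proves the first assertion.

Since $-I^Y_{\gamma'_r}=\Gamma_{\gamma_r}$, we have $\bar X_r=X_{\gamma_r}+(Y-I^Y)_{\gamma'_r}$. The last term is non-negative and vanishes at $r=C_s$. Hence $\bar I^r_{C_s}=I^{\gamma_r}_s$ for $r\leq C_s$, which gives the identities at time $C_s$.

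On $[C_{s-},C_s]$, the path $\bar X-X_s$ is an excursion of $Y-I^Y$. So $\bar R_r$ is the union of $R_s$ and of a translate of $R^Y_{\gamma'_r}$ whose lowest point is $X_s$. On such unions $|\cdot|_k$ is additive up to $\varepsilon_k/c(\varepsilon_k)$. The last assertion follows, using the continuity of $\bar h_r$ at $X_s$ when $\bar X_r>X_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
Assume first that $\psi'(0+)\geq0$. Part (i) passes from $\bar X$ to $X$ by Lemma \ref{lem:graft}; for the continuity of $H$, note that $\bar H_{C_{s-}}=\bar H_{C_s}$.

Let $\ck$ be the range of $C$. As $C_s-s$ is a pure jump function, $C$ maps Lebesgue measure to Lebesgue measure on $\ck$. Therefore
\[
\int_0^\infty F(s,H_s)\,ds=\int_0^\infty dt\int_\ck F(\gamma_r,t)\,d\bar L^t_r .
\]
So $\int_{\ck\cap[0,C_s]}d\bar L^t$ is an occupation density of $H$. It is continuous in $s$ and bounded by $\bar L^t_{C_s}$. By Lebesgue's differentiation theorem at rational times and by monotonicity, it equals $L^t$ and $L^{t-}$ for a.e. $t$. This gives (ii).

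Let $j(w)$ be the value of $H$ at the first time $\Gamma$ reaches $w$ (zero if there is none), and let $\hat H_v=j(-I^Y_v)+H^Y_v$. Then $\bar H=H\circ\gamma$ on $\ck$, and $\bar H=\hat H\circ\gamma'$ off $\ck$. Now $\gamma$ is a continuous time change for $(\cf_s\vee\cg_\infty)$, and $\gamma'$ is one for $(\cf_\infty\vee\cg_v)$. Hence \eqref{eq:ito} for $\bar X$ at time $C_s$ reads
\begin{multline*}
\langle\rho_s,\chi\rangle+\chi(0)I_s=\int_0^s\chi(H_r)\,d\xi_r+\int_0^s\chi'(H_r)\,dr\\
+\Big[\int_0^{\tau_{\Gamma_s}}\chi(\hat H_v)\,dY_v+\int_0^{\tau_{\Gamma_s}}\chi'(\hat H_v)\,dv\Big].
\end{multline*}
Condition on $\cf_\infty$, so that $j$ and $\Gamma_s$ are deterministic. If $j$ is a step function, we apply \eqref{eq:ito} to $Y$ between passage times, where $\rho^Y=0$, and find that the bracket equals $-\int_0^{\Gamma_s}\chi(j(w))\,dw$. This extends to measurable $j$ by a.e. approximation, because $-I^Y$ a.s. spends no time in a given null set. Since $\int_0^{\Gamma_s}\chi(j(w))\,dw=\int_0^s\chi(H)\,d\Gamma$, we get (iii).

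For general $\psi$, choose $q>0$ with $\psi'(q)\geq0$. Under the equivalent probability $e^{-q\xi_n-n\psi(q)}\P$, the process $\xi$ is on $[0,n]$ a Lévy process with exponent
\[
\psi_q=\psi(q+\cdot)-\psi(q),
\]
and we may continue it independently after time $n$. This changes $c(\varepsilon)$ by $O(\varepsilon)$ only, so $h$ is unchanged. Grey's condition and stochastic integrals are unchanged too. The previous case applies.
\end{proof}

Suppose $\psi'(0+)\geq0$, and let $T=T_x$. As $C_s\leq\bar T$ for $s<T$, we have
\begin{equation}\label{eq:unif}
\begin{gathered}
\esssup_tL^t_T\leq\esssup_t\bar L^t_{\bar T},\qquad\sup_{[0,T]}H\leq\sup_{[0,\bar T]}\bar H,\\
\int_0^T1\wedge\big||R_s|_k-H_s\big|\,ds\leq\int_0^{\bar T}1\wedge\big||\bar R_r|_k-\bar H_r\big|\,dr .
\end{gathered}
\end{equation}
The laws of the right-hand sides do not depend on $\Gamma$, and the last one tends a.s. to $0$ as $k\to\infty$.

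\subsection{The noise of an admissible process}\label{sec:noise}

Let $X$ be admissible and $\psi$ general. Put $p_s=(H_s,\ell_s)$ and $D_s=\{(t,u)\in(0,\infty)^2;\ u\leq L^t_s\}$, and let $D_\infty=\bigcup_sD_s$. By Proposition \ref{prop:H} (ii),
\begin{equation}\label{eq:area}
p\text{ maps Lebesgue measure on }[0,s]\text{ to Lebesgue measure on }D_s .
\end{equation}
Let $\sqrt{2\beta}B$ be the Brownian part of $\xi$ (if $\beta=0$, ignore $W$ below). For a stopping time $S\leq\infty$, set
\[
W^S(\phi)=\int_0^S\phi(p_s)\,dB_s,\qquad M^S=\sum_{s\leq S,\ \Delta\xi_s>0}\delta_{(p_s,\Delta\xi_s)} .
\]
Take a white noise and a Poisson measure as in the introduction, independent of $\cf_\infty$. Restrict them to the complement of $D_\infty$, add them to $(W^\infty,M^\infty)$, and call the result $(W,M)$.

\begin{lem}\label{lem:noise}
Let $S$ be a bounded stopping time. Given $\cf_S$, the pair $(W-W^S,M-M^S)$ is distributed as a white noise and an independent Poisson measure with intensity $dt\,du\,\pi(dz)$, both restricted to the complement of $D_S$.
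\end{lem}

\begin{proof}
Let $\phi$ and $\tilde\phi$ be continuous with compact support in $(0,\infty)^2$ and $(0,\infty)^3$. Put $\Theta=\phi^2/2+\int(1-e^{i\tilde\phi(\cdot,z)})\,\pi(dz)$. The local martingale $\exp\big(iW^s(\phi)+iM^s(\tilde\phi)+\int_0^s\Theta(p_r)\,dr\big)$ is bounded, by \eqref{eq:area}. We integrate out the independent part and apply optional stopping between $S$ and $\infty$. This gives
\[
\E\big[e^{i(W-W^S)(\phi)+i(M-M^S)(\tilde\phi)}\,\big|\,\cf_S\big]=\exp\Big(-\int_{D_S^c}\Theta\Big).\qedhere
\]
\end{proof}

Taking $S=0$ shows that $(W,M)$ defines a noise $\Lambda$, which we call the noise of $X$. For a bounded stopping time $S$ we have $\Lambda=\Lambda^S+\Lambda'$, where $\Lambda^S(G)=\int_0^S\ind_G(p_s)\,d\xi_s$ is $\cf_S$-measurable and $\Lambda'$ is, given $\cf_S$, a noise on $D_S^c$. Let
\[
N_S(t)=\int_0^S\ind_{\{H_s\leq t\}}\,d\xi_s .
\]
On $\{\esssup_tL^t_S<b\}$ we have $N_S(t)=(\Lambda-\Lambda')((0,t]\times(0,b])$. So $N_S$ has a càdlàg version, which jumps by $z$ at $t$ exactly when $M^S$ has an atom $(t,u,z)$. Such an atom satisfies $u\leq L^{t-}_S$, by the definition of $\ell$.

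By \eqref{eq:ito} and the stochastic Fubini theorem,
\begin{equation}\label{eq:tanaka}
L^t_S=-I_S-\rho_S([0,t])+N_S(t)-\int_0^S\ind_{\{H_s\leq t\}}\,d\Gamma_s
\end{equation}
for a.e. $t$. The right-hand side is càdlàg in $t$. By the definition of the local times, \eqref{eq:tanaka} therefore holds a.s. for all $t\geq0$, and $t\mapsto L^t_S$ is bounded and càdlàg, with left limits $L^{t-}_S$. This has two consequences for a fixed level $t$. First, a.s.
\begin{equation}\label{eq:jump}
L^{t-}_S-L^t_S=\int_0^S\ind_{\{H_s=t\}}\,d\Gamma_s\qquad(t>0).
\end{equation}
Second, $L^t_s=V^t_s$ a.s. for each $s$. As $L^t$ is monotone and $V^t$ is continuous, they are indistinguishable. So $L^t$ is continuous, and constant on each interval where $Q^t>0$.

\section{Height process for a branching process with interaction}\label{sec:E}

Let $x>0$ and $a\in(0,\infty)$. A \emph{solution} consists of a filtered probability space, a Lévy process $\xi$ with exponent $\psi$ in this filtration, and an admissible process $X$ such that, with $T=T_x$,
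\begin{equation}\label{eq:E}
H_s\leq a\quad\text{and}\quad X_s=\xi_s+\int_0^af(L^t_s)\,dt-L^{a-}_s\qquad\text{for all finite } s\leq T .
\end{equation}
Under Grey's condition we also allow $a=\infty$, in which case the last term is dropped. If $f$ is absolutely continuous, the integral equals $\int_0^sf'(\ell_r)\,dr$ by \eqref{eq:area}.

Replacing $\psi(\lambda)$ by $\psi(\lambda)-\kappa\lambda$, $f(u)$ by $f(u)-\kappa u$ and $\xi_s$ by $\xi_s+\kappa s$ changes neither \eqref{eq:Z} nor \eqref{eq:E}. We may therefore assume from now on that $X=\xi-\Gamma$ and that $g=-f$ is non-decreasing. We write $G(l)=\int_0^ag(l(t))\,dt$, and $L_s$ for the function $t\mapsto L^t_s$.

\begin{lem}\label{lem:level}
If $X$ is admissible, then $\Gamma^g_s=G(L_s)$ is continuous and non-decreasing, and
\[
\int_0^s\ind_{\{H_r\leq t\}}\,d\Gamma^g_r=\int_0^{t\wedge a}g(L^v_s)\,dv\qquad\text{for all } s,t .
\]
\end{lem}

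\begin{proof}
Continuity follows from Proposition \ref{prop:H} and dominated convergence. If $g$ is absolutely continuous, then $d\Gamma^g_r=g'(\ell_r)\ind_{\{H_r\leq a\}}dr$ and we use \eqref{eq:area}. Otherwise Grey's condition holds and $H$ is continuous, so $d_rg(L^v_r)$ is carried by $\{H=v\}$.
\end{proof}

Let $X$ be a solution and $S\leq T$ a bounded stopping time. On $[0,T]$ we have $\Gamma=\Gamma^g+L^{a-}$ and $L^a=0$. By \eqref{eq:jump} and Lemma \ref{lem:level}, $L^{a-}_S=\int_0^S\ind_{\{H=a\}}dL^{a-}$. So $dL^{a-}$ is carried by $\{H=a\}$, and \eqref{eq:tanaka} becomes
\begin{equation}\label{eq:sol}
L^t_S=-I_S-\rho_S([0,t])+N_S(t)-\int_0^tg(L^v_S)\,dv,\qquad 0\leq t<a .
\end{equation}
In particular $L^0=-I$ on $[0,T]$.

\begin{prop}\label{prop:exist}
Equation \eqref{eq:E} has a solution.
\end{prop}

\begin{proof}
It is enough to find a solution with $\psi_q$ in place of $\psi$, where $q>0$ and $\psi'(q)\geq0$. Indeed, let $\Q$ be the law of $(\xi,\Gamma)$ for such a solution, on the canonical space. The measures $e^{q\xi_n+n\psi(q)}\Q$, restricted to the paths up to time $n$, are consistent. Under their extension, $\xi$ is a Lévy process with exponent $\psi$, and the pathwise relation \eqref{eq:E} still holds. So we assume that $\psi'(0+)\geq0$ and that $\xi$ has finite variance.

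\smallskip
\emph{Step 1: the equation $\Gamma_s=G(L_{s\wedge T})$, without reflection.} We introduce a delay, and define $X^n=\xi-\Gamma^n$ successively on the intervals $[k/n,(k+1)/n]$ by
\[
\Gamma^n_s=G\big(L^n_{(s-1/n)^+\wedge T^n}\big).
\]
Each $X^n$ is admissible. By \eqref{eq:unif}, for $b$ large and outside an event of small probability, uniformly in $n$, the functions $L^n_s$, $s\leq T^n$, are bounded by $b$ and vanish on $(b,a)$. On such functions $G$ is uniformly continuous for the $L^1$ norm. Since $\|L^n_s-L^n_r\|_1\leq|s-r|$, the sequence $\Gamma^n$ is tight for local uniform convergence.

Along a subsequence, and after a Skorokhod representation, $(\xi^n,\Gamma^n)\to(\xi,\Gamma)$ a.s. The limit $\xi$ is a Lévy process in the filtration of $(\xi,\Gamma)$, so $X=\xi-\Gamma$ is admissible. Immediately after the finite stopping time $T$, the process $\xi$ goes below its current value, and hence so does $X$. Thus $T^n\to T$.

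At each continuity time $s$ of $X$, we have $R^n_s\to R_s$ for the Hausdorff distance, and so $|R^n_s|_k\to|R_s|_k$. Together with the last bound in \eqref{eq:unif}, this gives
\begin{equation}\label{eq:cvH}
\int_0^T1\wedge|H^n_s-H_s|\,ds\longrightarrow0\quad\text{in probability}.
\end{equation}
Fix $s$, and let $S_n=(s-1/n)^+\wedge T^n$ and $l^n=L^n_{S_n}$. The two monotone terms in \eqref{eq:tanaka} each have total variation at most $x+\sup_{[0,s]}\xi^n$. Hence
\[
\int_0^b|l^n(t+\eta)-l^n(t)|\,dt\leq2\eta\Big(x+\sup_{[0,s]}\xi^n\Big)+\int_0^b|N_{S_n}(t+\eta)-N_{S_n}(t)|\,dt .
\]
As $\xi$ has finite variance, $\E\int_0^b|N_{S_n}(t+\eta)-N_{S_n}(t)|^2dt\leq C\eta$, with $C$ independent of $n$. So for small $\eta$, uniformly in $n$ and in probability, $l^n$ is close in $L^1(0,b)$ to its moving average $t\mapsto\eta^{-1}\int_0^{S_n}\ind_{\{t<H^n_r\leq t+\eta\}}dr$. By \eqref{eq:cvH} the latter converges to the moving average of $L_{s\wedge T}$. Therefore $G(l^n)\to G(L_{s\wedge T})$ in probability, and $\Gamma_s=G(L_{s\wedge T})$. If $a=\infty$ the proof is complete.

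\smallskip
\emph{Step 2: removing the part above $a$.} Let $A_s=\int_0^s\ind_{\{H_r\leq a\}}dr$. After $T$ the process $X$ moves as $\xi$, so $A_\infty=\infty$. Let $A^{-1}$ be the right continuous inverse of $A$. By Lemma \ref{lem:level}, $d\Gamma$ does not charge $\{H\geq a\}$. So $L^a=L^{a-}$ by \eqref{eq:jump}, and the identity $L^a=V^a$ gives
\[
X_s-Q^a_s=\int_0^s\ind_{\{H_r\leq a\}}\,d\xi_r-\Gamma_s-L^{a-}_s .
\]
The three terms on the right are constant on each interval where $A$ is constant. After the time change $A^{-1}$, the first one is a Lévy process $\xi'$ with exponent $\psi$, as one sees from the exponential martingales. The other two remain continuous. So $X'=(X-Q^a)\circ A^{-1}$ is admissible, and $X'\circ A=X-Q^a$.

If $Q^a_s=0$, then \eqref{eq:exc} gives $I^r_s\leq X_r-Q^a_r$ for all $r\leq s$. So $X$ and $X-Q^a$ have the same infimum on each interval $[r,s]$. Thus $R'_{A_s}=R_s$ and $H'_{A_s}=H_s$. By \eqref{eq:exc} again, $Q^a$ vanishes on the range of $A^{-1}$. Hence $H'=H\circ A^{-1}\leq a$, and the local times of $H'$ below $a$, including $L'^{a-}$, are those of $H$ composed with $A^{-1}$. Finally $X-Q^a\geq I>-x$ before $T$, so $T'=A_T$. Therefore $(\xi',X')$ solves \eqref{eq:E}.
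\end{proof}

\begin{rem}
Suppose that $\psi'(0+)\geq0$ after the reduction to $\kappa=0$. Lemma \ref{lem:graft} then shows that the forest coded by a solution is a pruned Lévy forest. Given the pruned forest, the removed subtrees form a Poisson family of Lévy trees, attached at rate $d\Gamma_s$.
\end{rem}

\section{Ray-Knight theorem}\label{sec:RK}

\subsection{The main result}

\begin{theo}\label{th:RK}
Assume \eqref{eq:IV} and {\rm (F)}. Let $x>0$ and $a\in(0,\infty)$; under Grey's condition $a=\infty$ is allowed. Let $X$ be any solution of \eqref{eq:E}, let $\Lambda$ be its noise, and let $Z(y)$ be the solution of \eqref{eq:Z} driven by $\Lambda$.
\begin{enumerate}
\item[(i)] For each $y\in(0,x]$, a.s. $T_y=\int_0^aZ_t(y)\,dt$, and on $\{T_y<\infty\}$,
\[
L^t_{T_y}=Z_t(y)\qquad\text{for all } t\in[0,a).
\]
If $a<\infty$, then $T_y<\infty$ if and only if $Z(y)$ does not explode on $[0,a]$.
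\item[(ii)] There is a measurable map $\Phi_{a,x}$, depending only on $\psi,f,a,x$, such that a.s. $(X_s,\ s\leq T_x)=\Phi_{a,x}(\Lambda)$. In particular the law of $((X_s,H_s),\ s\leq T_x)$ is unique.
\end{enumerate}
\end{theo}

\begin{rem}
For $\psi(\lambda)=2\lambda^2$ and $f(u)=-4\theta u$ we have $H=(X-I)/2$. Equation \eqref{eq:E} then says that $H$ is a Brownian motion with drift $-2\theta$ reflected in $[0,a]$, and (i) gives the Ray-Knight theorem of \cite{D}. For $\beta>0$, $a=\infty$ and $f$ of class $C^1$, \eqref{eq:E} is the equation of \cite{LPW}. As the same noise serves for all $y$, part (i) identifies the joint law in $y$.
\end{rem}

In the rest of this section $X$ is a solution and $T=T_x$.

\subsection{Flow lines and the unexplored noise}

For $p=(t_0,u_0)\in\R_+^2$ and $\delta\geq0$, let $Z^{p,\delta}$ solve
\[
Z_t=u_0+\delta+\int_{t_0}^t\int_0^{Z_{r-}}\Lambda(dr,du)+\int_{t_0}^t(\delta-g(Z_r))\,dr,\qquad t\geq t_0,
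\]
and write $Z^p=Z^{p,0}$. If the jump sizes $z>1$ are replaced by $z\wedge n$, this equation has a unique non-negative strong solution, which is non-decreasing in $\delta$ \cite[Theorems 2.2 and 2.5]{DL}. Letting $n\to\infty$ gives the same conclusions up to explosion.

We shall meet non-negative processes $U$ which, up to a stopping time, satisfy
\begin{equation}\label{eq:gap}
dU_t=\int_{O_t}\Lambda(dt,du)+dJ_t .
\end{equation}
Here $O_t$ is a predictable interval of length $U_{t-}$, on which $\Lambda$ is a noise for the filtration considered, and $J$ has finite variation. By Itô's formula, the noise contributes $\psi(\lambda)U_te^{-\lambda U_t}dt$ to the drift of $e^{-\lambda U_t}$. Suppose that $J$ is absolutely continuous with $dJ_t\leq\delta\,dt$. Then $ue^{-u}\leq1-e^{-u}$ and Gronwall's lemma give, for the stopped process,
\begin{equation}\label{eq:gron}
\E[1-e^{-U_t}]\leq\big(\E[U_{t_0}]+\delta(t-t_0)\big)\,e^{|\psi(1)|(t-t_0)} .
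\end{equation}
Apply this to $Z^{p,\delta}-Z^p$, stopped when $Z^{p,\delta}$ exceeds $n$, and let $n\to\infty$. We obtain that for each $t$, a.s.,
\begin{equation}\label{eq:delta}
Z^{p,1/k}_t\downarrow Z^p_t\quad\text{in }[0,\infty]\quad\text{as }k\to\infty .
\end{equation}

Let $S\leq T$ be a bounded stopping time. We write $l=L_S$, $N=N_S$ and $\Lambda=\Lambda^S+\Lambda'$ as in Section \ref{sec:noise}. Let $(\cg^S_t)$ be the filtration generated by $\cf_S$ and by $\Lambda'$ below level $t$. It contains the filtration of $\Lambda$. By Lemma \ref{lem:noise}, $\Lambda'$ is a $(\cg^S_t)$-noise on $\{u>l(t)\}$. On the other hand $\Lambda$ is not a $(\cg^S_t)$-noise, which is why we need the next lemma.

\begin{lem}\label{lem:split}
Let $(Z_t,\ t\geq t_0)$ be a non-negative càdlàg process adapted to the filtration of $\Lambda$. Almost surely, for every $t$ such that $Z\geq l$ on $[t_0,t)$,
\[
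\int_{t_0}^t\int_0^{Z_{r-}}\Lambda(dr,du)=N(t)-N(t_0)+\int_{t_0}^t\int_0^{Z_{r-}}\Lambda'(dr,du).
\]
\end{lem}

\begin{proof}
Replacing $Z$ by $Z+\eta$ and letting $\eta\to0$ at the end, we may restrict ourselves to those $t$ for which $Z\geq l+\eta$ on $[t_0,t)$. Let $\Xi(t)$ be the difference of the two sides. It is càdlàg.

Take rationals $t_1<t_2$ and $b$, and work on the event that $l<b<Z$ on $[t_1,t_2]$. For $t\in[t_1,t_2]$, split both integrals over $(t_1,t]$ at $u=b$. The parts above $b$ are limits in probability of the same Riemann sums, since $\Lambda^S$ vanishes on $(t_1,t_2]\times(b,\infty)$. The parts below $b$ differ by $\Lambda^S((t_1,t]\times(0,b])=N(t)-N(t_1)$. So $\Xi$ is a.s. constant on $[t_1,t_2]$ on this event.

Now let $t$ be such that $Z\geq l+\eta$ on $[t_0,t)$. As $l$ and $Z$ are càdlàg, $\Xi$ is constant on a right neighbourhood of each point of $[t_0,t)$, and on an open left neighbourhood of each point of $(t_0,t]$. It has no jump on $(t_0,t]$. Indeed, an atom of $M-M^S$ contributes equally to the two integrals. An atom $(r,u,z)$ of $M^S$ has $u\leq l(r-)\leq Z_{r-}$, so it contributes $z$ to the left-hand side and to $N$. Hence $\Xi(t)=\Xi(t_0)=0$.
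\end{proof}

Let $t_0<a$, $Z=Z^{p,\delta}$ and $U=Z-l$. Lemma \ref{lem:split} (applied to $Z$ stopped when it exceeds $n$) and \eqref{eq:sol} give
\begin{equation}\label{eq:U}
U_t=U_{t_0}+\int_{t_0}^t\int_0^{Z_{r-}}\Lambda'(dr,du)+\rho_S((t_0,t])+\int_{t_0}^t\big(\delta-g(Z_r)+g(l(r))\big)\,dr .
\end{equation}
This holds for all $t<a$ before explosion such that $U\geq0$ on $[t_0,t)$. It is an equation of the form \eqref{eq:gap} in the filtration $(\cg^S_t)$.

\subsection{The exploration does not cross the flow lines}

\begin{prop}\label{prop:cross}
Let $p=(t_0,u_0)$ with $t_0<a$. Almost surely, for every finite $s\leq T$ such that $L^{t_0}_s\leq u_0$, we have $L^t_s\leq Z^p_t$ for all $t\in[t_0,a)$.
\end{prop}

\begin{proof}
Fix $\delta>0$, $s>0$ and $n$. Let $S=s\wedge T$ and $Z=Z^{p,\delta}$. We work on the $\cf_S$-measurable event
\[
\Omega_0=\{l(t_0)\leq u_0,\ t_0<H_S<a\wedge n,\ \sup l\leq n\},
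\]
on which $U_{t_0}\geq\delta$. Let $\zeta_n$ be the first level at which $Z$ exceeds $n$. For $\eta<\delta$, let $\nu_\eta$ be the first level at which $U\leq\eta$. Equation \eqref{eq:U} holds up to and including $\nu_\eta\wedge\zeta_n\wedge H_S$, and shows that $U$ has no negative jumps there. We shall prove that $U$ does not reach $0$.

Consider
\[
F(u)=\int_1^\infty e^{-\lambda u}\,\frac{d\lambda}{\lambda},\qquad F'(u)=-\frac{e^{-u}}{u},\qquad F(0+)=\infty .
\]
Since $\psi(\lambda)/\lambda^2\to\beta$, we have $\psi(\lambda)\leq(\beta+\delta/4)\lambda^2+C\lambda$ for $\lambda\geq1$. So the contribution of the noise to the drift of $F(U)$ is
\[
U\int_1^\infty\psi(\lambda)e^{-\lambda U}\,\frac{d\lambda}{\lambda}\leq\Big(\beta+\frac\delta4\Big)\frac{e^{-U}}{U}+C' .
\]
Below $H_S$ we have $\rho_S(dt)\geq\beta\,dt$ by Proposition \ref{prop:H} (i), and the rest of $\rho_S$ can only decrease $F(U)$. So the total drift of $F(U)$ is at most
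\[
C'+\Big(g(Z_t)-g(l(t))-\frac{3\delta}{4}\Big)\frac{e^{-U_t}}{U_t}.
\]
By uniform continuity of $g$ on $[0,n]$, there is $\eta_0>0$ such that the term in parentheses is negative when $U_t\leq\eta_0$. The drift is thus bounded above by $C''=C'+g(n)/\eta_0$, which does not depend on $\eta$. As $F\geq0$, we get
\[
F(\eta)\,\P\big(\Omega_0\cap\{\nu_\eta\leq\zeta_n\wedge H_S\}\big)\leq F(\delta)+C''n .
\]
Let $\eta\to0$ and then $n\to\infty$. We find that, a.s. on $\{s<T,\ L^{t_0}_s\leq u_0,\ t_0<H_s<a\}$, we have $l\leq Z$ on $[t_0,H_s]$. In particular $\ell_s=l(H_s-)\leq Z_{H_s-}$.

By Fubini's theorem, a.s. this implication holds for a.e. $s$. Now let $s$ be as in the statement. Then $L^{t_0}_r\leq u_0$ for all $r\leq s$, so \eqref{eq:area} gives $L^t_s\leq Z^{p,\delta}_t$ for a.e. $t\in(t_0,a)$. By \eqref{eq:delta}, $L^t_s\leq Z^p_t$ for a.e. $t\in(t_0,a)$. This extends to every $t\in[t_0,a)$, by the definition of $L^t_s$ and the right continuity of $Z^p$.
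\end{proof}

\begin{prop}\label{prop:equal}
Let $p=(t_0,u_0)$ with $t_0<a$, and let $S_p=\inf\{s;\ L^{t_0}_s>u_0\}$. Almost surely on $\{S_p<T\}$, we have $L^t_{S_p}=Z^p_t$ for all $t\in[t_0,a)$. For $y\leq x$ and $p=(0,y)$, the same holds with $T_y$ in place of $S_p$, on $\{T_y<\infty\}$.
\end{prop}

\begin{proof}
Let $S=S_p\wedge T\wedge n$, and work on the $\cf_S$-measurable event $\{S_p<T\wedge n\}$. The process $L^{t_0}$ is continuous, so $l(t_0)=u_0$. It increases immediately after $S$, so $Q^{t_0}_S=0$. For $S=T_y\wedge n$, on $\{T_y<n\}$, these two facts follow from $L^0=-I$ and $\rho_{T_y}=0$.

By Proposition \ref{prop:cross}, $U=Z^p-l$ is non-negative on $[t_0,a)$. So \eqref{eq:U} holds with $\delta=0$, $U_{t_0}=0$ and no contribution from $\rho_S$, and its drift is non-positive. By \eqref{eq:gron}, $U=0$ up to and including the first level at which $Z^p$ exceeds any given bound. Since $l$ is bounded, $Z^p=l$ on $[t_0,a)$.
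\end{proof}

\subsection{Proof of Theorem \ref{th:RK}}

For finite $s\leq T_y$ we have $L^0_s\leq y$. Proposition \ref{prop:cross} then gives $s=\int_0^aL^t_s\,dt\leq\int_0^aZ_t(y)\,dt$. So $T_y\leq\int_0^aZ_t(y)\,dt$, with equality if $T_y=\infty$. If $T_y<\infty$, Proposition \ref{prop:equal} gives the identity of the local times, hence equality again, and shows that $Z(y)$ is bounded on $[0,a)$. This proves (i).

For (ii) we read the time $S_p$ on the noise. For rational $p=(t_0,u_0)$ with $0\leq t_0<a$ and $u_0>0$, and for rational $t\geq0$, let
\[
\varphi_p(t)=\begin{cases}Z^p_t&\text{if } t\geq t_0,\\[2pt]
\sup\{u>0\text{ rational};\ Z^{(t,u)}_{t_0}\leq u_0\}&\text{if } t<t_0,\end{cases}
\]
with $\sup\emptyset=0$. For $b>t_0$, set
\[
\sigma^b_p=\liminf_{n\to\infty}2^{-n}\sum_{t\in2^{-n}\N,\ t<b}\varphi_p(t).
\]
These are functions of $\Lambda$ alone, and they do not involve $a$ or $x$. Let $A^b_s=\int_0^s\ind_{\{H_r\leq b\}}dr=\int_0^bL^t_s\,dt$.

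\begin{lem}\label{lem:order}
Almost surely, for all such $p$, all $b\in(t_0,a]$ and all finite $s\leq T$,
\[
L^{t_0}_s>u_0\iff\sigma^b_p<A^b_s .
\]
\end{lem}

\begin{proof}
Suppose that $L^{t_0}_s\leq u_0$. We claim that $L^t_s\leq\varphi_p(t)$ for all rational $t<a$. For $t\geq t_0$ this is Proposition \ref{prop:cross}. For $t<t_0$, take a rational $u\in(0,L^t_s)$. Then $S_{(t,u)}<s\leq T$, and Proposition \ref{prop:equal} gives $Z^{(t,u)}_{t_0}=L^{t_0}_{S_{(t,u)}}\leq u_0$. So $u\leq\varphi_p(t)$, which proves the claim. For rational $r<s$, the function $L_r$ is càdlàg with bounded support, so its Riemann sums converge. Hence $\sigma^b_p\geq A^b_r$, and letting $r\uparrow s$ gives $\sigma^b_p\geq A^b_s$.

Suppose now that $L^{t_0}_s>u_0$, so that $S_p<s\leq T$. We claim that $\varphi_p(t)=L^t_{S_p}$ for all rational $t<a$. For $t\geq t_0$ this is Proposition \ref{prop:equal}. For $t<t_0$, the first part gives $\varphi_p(t)\geq L^t_{S_p}$. Conversely, take a rational $u>L^t_{S_p}$. By continuity there is $r\in(S_p,T)$ with $L^t_r\leq u$. Proposition \ref{prop:cross} gives $Z^{(t,u)}_{t_0}\geq L^{t_0}_r>u_0$, which proves the claim. As $L_{S_p}$ is càdlàg with bounded support, $\sigma^b_p=A^b_{S_p}$. Finally $A^b_{S_p}<A^b_s$, because $L^{t_0}$ increases between these two times and $t_0<b$.
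\end{proof}

Fix $s$ and let $S=s\wedge T$. By (i), $S$ is a function of $\Lambda$. Lemma \ref{lem:order} with $b=a$ gives, for rational $t<a$,
\[
L^t_S=\sup\{u>0\text{ rational};\ \sigma^a_{(t,u)}<S\}.
\]
So the càdlàg function $L_S$ is an explicit function of $\Lambda$, and so are $D_S$ and $L^{a-}_S$.

Let $D^{(n)}$ be the union of the dyadic squares of side $2^{-n}$ which meet $D_S$. It is $\cf_S$-measurable, and $\Leb(D^{(n)}\setminus D_S)\to0$ because $L_S$ is càdlàg with bounded support. We have $\Lambda(D^{(n)})=\xi_S+\Lambda'(D^{(n)})$, and the last term tends to $0$ in probability by Lemma \ref{lem:noise}. So $\xi_S$ is the limit in probability of a sequence of functions of $\Lambda$ which does not depend on the solution. By \eqref{eq:E} the same is true of $X_S$. Letting $s$ range over the rationals proves (ii).\qed

\section{The projective family}\label{sec:P}

Given one noise $\Lambda$, let $H^{a,x}$ be the height process of $\Phi_{a,x}(\Lambda)$, and $T^a_x$ its duration. A solution for $x'>x$ is also a solution for $x$, so $H^{a,x}$ is an initial part of $H^{a,x'}$. For $b<a$, let $\pi_{a,b}$ be the projection of \cite{D}: it composes a path with the right continuous inverse of the time $A^b$ which that path spends below $b$.

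\begin{prop}\label{prop:proj}
Let $b<a$. Almost surely, $\pi_{a,b}(H^{a,x})=H^{b,x}$ almost everywhere on $[0,A^b_{T^a_x})$. If $T^a_x<\infty$, then $A^b_{T^a_x}=T^b_x$.
\end{prop}

\begin{proof}
Write $L$ and $\hat L$ for the local times of $H^{a,x}$ and $H^{b,x}$. Let $s<T^a_x$ be rational. By Proposition \ref{prop:cross}, $A^b_s\leq\int_0^bZ_t(x)\,dt=T^b_x$. Lemma \ref{lem:order} applies to both processes with the same numbers $\sigma^b_p$. It gives $L^t_s=\hat L^t_{A^b_s}$ for all rational $t<b$.

Take rationals $r\leq A^b_s\leq r'$. Then $\hat L_r\leq L_s\leq\hat L_{r'\wedge T^b_x}$ at rational levels, hence on $[0,b)$, as these three functions are càdlàg. The two outer functions differ by at most $r'-r$ in $L^1$. So $L_s=\hat L_{A^b_s}$ a.e. on $[0,b)$. Thus $\pi_{a,b}(H^{a,x})$ and $H^{b,x}$ have the same occupation measure up to each time $A^b_s$. These times are dense in $[0,A^b_{T^a_x})$, which proves the first assertion. The second follows from Theorem \ref{th:RK} (i).
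\end{proof}

Under Grey's condition both paths are continuous, and the equality holds everywhere. We call $(H^{a,x},\ a>0)$ the height process of the CB with mechanism $\psi$ and interaction $f$. By Theorem \ref{th:RK}, a.s. the explosion time of $Z(x)$ is $\zeta=\sup\{a;\ T^a_x<\infty\}$. For $t<\zeta$, the population size $Z_t(x)$ is the total local time of $H^{a,x}$ at level $t$, for any rational $a\in(t,\zeta)$.

\end{document}
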